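\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\halmos}{\hfill\mbox{$\Box$}\medskip}
\newcommand{\rate}{{\mathfrak r}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tProb}{\widetilde{\mathbb{P}}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{{\bf 1}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]

\title{\bf Short proofs of the ruin estimates for growing and run-off insurance companies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nyrhinen (2016) found the asymptotic ruin probability of an insurer exposed to inflation and investment risk, both when the business grows and when it dies out. We give simpler proofs of both theorems. The run-off case becomes elementary: a symmetry argument shows that the ruin probability is regularly varying, and neither sharp large deviations nor a renewal theorem is needed. In the case of growth, an absolute continuity assumption is removed.
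\end{abstract}

\section{Introduction}

Consider an insurer which starts with the capital $U_0=u>0$ and holds the capital $U_n$ after $n$ years. Ruin takes place at the time
\[
T=\inf\{n\ge1\,;\,U_n<0\},\qquad \inf\emptyset=\infty .
\]
The problem is to describe $\Prob(T<\infty)$ as $u$ tends to infinity.

If the years are stochastically alike and the capital earns random returns, then the implicit renewal theory of Goldie (1991) typically gives a power law. A trend in the volume of the business destroys this homogeneity. Nyrhinen (2016) obtained sharp estimates for both directions of the trend. He splits the discounted loss into a leading part and a remainder. For a growing company, the leading part replaces the claims by their conditional means. For a run-off company, it keeps only the last claim.

The run-off case is the harder one. The tail of the leading part is then a weighted sum of tails of random products, and only the exponential rate of the weights is known. Estimates for such sums, as in Embrechts et al.\ (1985) and Borovkov and Borovkov (2014), ask for more regular weights. The original proof uses the uniform sharp large deviation theorem of Petrov (1965), level crossing results of Glynn and Whitt (1994) and Nyrhinen (1995), a G\"artner--Ellis bound, Varadhan's lemma and Goldie's theorem. We know of no other proof.

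Our purpose is to show that the run-off case needs none of these tools. A product is symmetric in its factors. Given that the product is large, the law of the first factor is therefore the mean empirical law of all the factors, which Hoeffding's inequality identifies. Comparing two values of the first factor shows that the weighted sum is regularly varying, however irregular the weights are. The remainder can then be dropped by Markov's inequality, and the constant comes from one integration. All we need about the claim numbers follows from a single bound for the number of outstanding claims.

For a growing company, the result is formulated in terms of Goldie's theorem, which we use as the original proof does. The remainder is handled by one moment inequality. The positivity of the constant, originally quoted from Nyrhinen (2001), is proved directly by the argument of Buraczewski and Damek (2017). The two decompositions of the loss are taken from Nyrhinen (2016).

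Section \ref{model} recalls the model and Section \ref{results} states the theorems. Section \ref{example} shows that a moment condition which is tacit in the original run-off theorem cannot simply be omitted. Section \ref{proofs} contains the proofs.

\section{The model}\label{model}

We work in the setting of Nyrhinen (2016).

\subparagraph*{Numbers of claims}
Fix $\lambda>0$ and positive random variables $\xi_1,\xi_2,\ldots$. Given these mixing variables, the yearly claim numbers $K_1,K_2,\ldots$ are independent, and $K_n$ is Poisson distributed with mean $\lambda\xi_n$. Put $N_n=K_1+\cdots+K_n$ and $N_0=0$.

\subparagraph*{Total claim amounts}
The inflation-free claim sizes $Z,Z_1,Z_2,\ldots$ are positive and i.i.d.\ with mean $m_Z$. If $i_n$ is the rate of inflation in year $n$, then the claims of that year amount to
\[
X_n=(1+i_1)\cdots(1+i_n)V_n,\qquad V_n=\sum_{j=N_{n-1}+1}^{N_n}Z_j .
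\]

\subparagraph*{Premiums and the transition rule}
With the premium $P_n$ and the rate of return $r_n$, the capital evolves by
\[
U_n=(1+r_n)(U_{n-1}+P_n-X_n).
\]

\subparagraph*{Technical assumptions}
The pairs $(i,r),(i_1,r_1),\ldots$ are i.i.d.\ with values in $(-1,\infty)^2$. These pairs, the claim sizes and the sequence $\{(\xi_n,K_n)\}$ form three independent families.

\section{Main results}\label{results}

Put $A=(1+i)/(1+r)$, $A_n=(1+i_n)/(1+r_n)$, $\Pi_0=1$ and $\Pi_n=A_1\cdots A_n$, and let $\Lambda_A(\alpha)=\log\Exp(A^\alpha)$. The discounted loss of the first $n$ years is
\[
Y_n=\sum_{k=1}^n\Pi_{k-1}(1+i_k)\left(V_k-\frac{P_k}{(1+i_1)\cdots(1+i_k)}\right).
\]
Since $U_n=(1+r_1)\cdots(1+r_n)(u-Y_n)$, the time $T$ is the first $n$ with $Y_n>u$. Hence $\Prob(T<\infty)=\Prob(\bar Y>u)$, where $\bar Y=\sup_{n\ge1}Y_n$.

\subsection{Background results}

We write $a\sim b$ if $a/b\to1$, and $\Exp(X;E)=\Exp(X\one(E))$. A law is non-arithmetic if it is not concentrated on any set $h\mathbb Z$, and non-lattice if it is not concentrated on any set $a+h\mathbb Z$.

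A measurable function $f:(0,\infty)\to(0,\infty)$ is regularly varying with index $\gamma$ if $f(tu)/f(u)\to t^\gamma$ as $u\to\infty$, for every $t>0$. Then $\log f(u)/\log u\to\gamma$. By the uniform convergence theorem, the ratio converges uniformly for $t$ in compact subsets of $(0,\infty)$, and uniformly for $t\in(0,1]$ if $\gamma>0$ and $f$ is bounded on bounded sets. See Bingham et al.\ (1987), Proposition 1.3.6 and Theorem 1.5.2.

The following classical result will be used only for increasing volumes.

\begin{Th}\label{goldie}
Let $(M,Q),(M_1,Q_1),\ldots$ be i.i.d., with $M>0$ and $\log M$ non-arithmetic. Suppose that $\Exp(M^\kappa)=1$ and $\Exp(M^\alpha+|Q|^\alpha)<\infty$, where $0<\kappa<\alpha$. Then the equation in law
\begin{equation}\label{fixed}
R=_LQ+MR^+,\qquad R\mbox{ independent of }(M,Q),
\end{equation}
has a solution, and every solution satisfies
\begin{equation}\label{constant}
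\lim_{u\to\infty}u^\kappa\Prob(R>u)=C:=
\frac{\Exp\big(((Q+MR^+)^+)^\kappa-(MR^+)^\kappa\big)}{\kappa\,\Exp(M^\kappa\log M)}<\infty .
\end{equation}
Moreover,
\begin{equation}\label{cramer}
\lim_{u\to\infty}u^\kappa\Prob\Big(\sup_nM_1\cdots M_n>u\Big)=C_0\in(0,\infty).
\end{equation}
\end{Th}

The first part is Theorem 6.2 of Goldie (1991), and \eqref{cramer} is Cram\'er's estimate; see Feller (1971), Section XII.5. Every solution of \eqref{fixed} satisfies
\begin{equation}\label{sup}
R=_L\sup_{n\ge1}\sum_{k=1}^nM_1\cdots M_{k-1}Q_k .
\end{equation}
Indeed, $n$ iterations of \eqref{fixed} represent $R$ as the maximum of the first $n$ of these sums, up to an error of at most $M_1\cdots M_n$ times an independent copy of $R^+$. The error tends to zero in probability because $\Exp(M^{\kappa/2})<1$.

Remainders will be removed by the following standard observation.

\begin{Lm}\label{approx}
Let $|X-X'|\le\Delta$ and let $h$ be regularly varying. If $\Prob(X'>u)/h(u)\to C\in[0,\infty)$ and $\Prob(\Delta>u)=o(h(u))$, then $\Prob(X>u)/h(u)\to C$.
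\end{Lm}

The next lemma is the core of the run-off case.

\begin{Lm}\label{key}
Let $\log A$ be non-lattice and let $W>0$ be independent of $\{A_n\}$. Suppose that $\theta\Exp(A^\kappa)=1$ and $\Exp(A^\alpha+W^\alpha)<\infty$, where $0<\theta<1$ and $0<\kappa<\alpha$. Put $\mu=1/\Lambda_A'(\kappa)$. For weights $w_n\ge0$ with $w_n^{1/n}\to\theta$, define
\[
H(u)=\sum_{n=0}^\infty w_n\Prob(\Pi_nW>u).
\]
Then the following hold as $u\to\infty$.
\begin{itemize}
\item[(i)] For each $\varepsilon>0$, the terms with $|n/\log u-\mu|>\varepsilon$ add up to $o(H(u))$.
\item[(ii)] $H$ is regularly varying with index $-\kappa$.
\item[(iii)] If $w_n\sim f(n)\theta^n$ with $f$ regularly varying, then
\[
H(u)\sim\frac{\mu\Exp(W^\kappa)}{\kappa}f(\mu\log u)\,u^{-\kappa}.
\]
\end{itemize}
\end{Lm}

Here $\mu>0$, since $\Lambda_A'(\kappa)\ge\Lambda_A(\kappa)/\kappa>0$ by convexity. Parts (i) and (iii) correspond to Lemma 3.2 of Nyrhinen (2016) and are proved afresh below. Part (ii) is the source of the simplification. Its proof adapts the use of symmetry which is familiar from the ratio limit theorem of Chung and Erd\H{o}s (1951); compare Neveu (1963). The intermediate estimate \eqref{gibbs} is a form of the Gibbs conditioning principle, for which see Dembo and Zeitouni (1998).

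\subsection{The case of increasing volumes}

Let $g>-1$ and $q>0$ be independent, with $\Prob(g=0)<1$ and $\Exp(q)=1$. They describe real growth and short term fluctuation. The pairs $(g,q),(g_1,q_1),\ldots$ are i.i.d.\ and independent of inflation, returns and claim sizes. With a safety loading $s>0$, take
\[
\xi_n=q_n\prod_{k=1}^n(1+g_k),\qquad
P_n=(1+s)\lambda m_Z\prod_{k=1}^n(1+g_k)(1+i_k).
\]
Put $\Lambda_g(\alpha)=\log\Exp((1+g)^\alpha)$, $\Lambda_1=\Lambda_A+\Lambda_g$ and
\begin{align*}
\rate_1&=\sup\{\alpha\ge0\,;\,\Lambda_1(\alpha)\le0\},\\
\beta_1&=\sup\{\alpha\,;\,\Lambda_1(\alpha),\,\Exp((1+i)^\alpha),\,\Exp(Z^\alpha),\,\Exp(q^\alpha)<\infty\}.
\end{align*}
Finally, let
\begin{equation}\label{MQ}
M=A(1+g),\qquad Q=\lambda m_Z(1+i)(1+g)(q-1-s).
\end{equation}

\begin{Th}\label{growth}
Suppose that $\Exp(\log(1+g))\ge0$, that $0<\rate_1<\beta_1$, that $Z$ has a finite moment of some order greater than one, and that $\log M$ is non-arithmetic. Then Theorem \ref{goldie} applies to \eqref{MQ} with $\kappa=\rate_1$, and
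\[
\lim_{u\to\infty}u^{\rate_1}\Prob(T<\infty)=C,
\]
where $C$ is given by \eqref{constant}. We have $C>0$ if and only if $\Prob(q>1+s)>0$.
\end{Th}

This contains Theorem 3.2 of Nyrhinen (2016), where the law of $\log M$ is required to have an absolutely continuous component.

\subsection{The case of decreasing volumes}

A run-off company collects no premiums, so let $P_n=0$. Put
\[
\Lambda_\xi(\alpha)=\limsup_{n\to\infty}n^{-1}\log\Exp(\xi_n^\alpha).
\]
The decay of the business is described by two hypotheses.
\begin{itemize}
\item[$(H1)$] $\Lambda_\xi(\alpha)\to0$ as $\alpha\to0+$, and $\Lambda_\xi(\alpha)\to-\infty$ as $\alpha\to\infty$.
\item[$(H2)$] $n^{-1}\log\Exp(\xi_n)\to\Lambda_\xi(1)$ as $n\to\infty$.
\end{itemize}
The function $\Lambda_\xi$ is convex by H\"older's inequality. Thus $(H1)$ forces it to be finite, strictly decreasing and negative on $(0,\infty)$. In particular, $\theta:=e^{\Lambda_\xi(1)}\in(0,1)$. Put $W=(1+i)Z$, which is independent of $\{A_n\}$, and
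\begin{align*}
\rate_2&=\sup\{\alpha\ge0\,;\,\Lambda_A(\alpha)+\Lambda_\xi(1)\le0\},\\
\beta_2&=\sup\{\alpha\,;\,\Lambda_A(\alpha),\,\Exp((1+i)^\alpha),\,\Exp(Z^\alpha)<\infty\}.
\end{align*}
The hypotheses above place no restriction on any fixed year. We therefore spell out a condition which the original proof uses without stating it; see Section \ref{example}.
\begin{itemize}
\item[$(H3)$] Each $\xi_n$ has a finite moment of some order greater than $\rate_2$.
\end{itemize}

Let $L_n=K_n+K_{n+1}+\cdots$ be the number of claims outstanding at the start of year $n$. The events $E_n=\{K_n=L_n=1\}$ are disjoint. The leading part of $\bar Y$ is
\[
Y^*=\sum_{n=1}^\infty\Pi_{n-1}(1+i_n)V_n\one(E_n).
\]

\begin{Th}\label{runoff}
Suppose that $(H1)$--$(H3)$ hold, that $1<\rate_2<\beta_2$, and that $\log A$ is non-lattice. Put $\mu_2=1/\Lambda_A'(\rate_2)$. Then $\Prob(T<\infty)$ is regularly varying in $u$ with index $-\rate_2$. As $u\to\infty$,
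\begin{gather}
(\log u)^{-1}\log\Prob(T<\infty)\to-\rate_2,\label{crude}\\
\Prob(T<\infty)\sim\Prob(Y^*>u)\sim H(u):=\sum_{n=1}^\infty\Prob(K_n=1)\Prob(\Pi_{n-1}W>u),\label{sharp}
\end{gather}
and for each $\varepsilon>0$,
\begin{equation}\label{time}
\Prob\big(|T/\log u-\mu_2|\le\varepsilon\,\big|\,T<\infty\big)\to1 .
\end{equation}
If also $\Prob(K_n=1)\sim\lambda f(n)e^{n\Lambda_\xi(1)}$ with $f$ regularly varying, then
\begin{equation}\label{explicit}
\Prob(T<\infty)\sim
\frac{\Exp((1+i)^{\rate_2})\Exp(Z^{\rate_2})e^{\Lambda_\xi(1)}\mu_2}{\rate_2}\,
\lambda f(\mu_2\log u)\,u^{-\rate_2}.
\end{equation}
\end{Th}

Statements \eqref{crude}--\eqref{explicit} make up Theorem 3.3 of Nyrhinen (2016). Regular variation in the absence of $f$ is an addition.

\section{An example}\label{example}

Without $(H3)$, Theorem \ref{runoff} is false. Take $Z=1$ and $i=0$, and let $\log A$ be standard normal. Let $\xi_n=e^{-2n}$ for $n\ge2$, and let $\Prob(\xi_1>x)=x^{-3/2}$ for $x\ge1$. All the other hypotheses hold, with $\Lambda_\xi(\alpha)=-2\alpha$, $\rate_2=2$ and $\beta_2=\infty$. By Chebyshev's inequality, for large $u$,
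\[
\Prob(T<\infty)\ge\Prob(K_1>u)\ge\tfrac12\Prob(\lambda\xi_1>2u)=\tfrac12(2u/\lambda)^{-3/2},
\]
which contradicts \eqref{crude}. In Nyrhinen (2016), $(H3)$ enters at the start of Step 3 of the proof, where the increments of the remainder are taken to have finite moments of an order greater than $\rate_2$.

Our proof uses $(H3)$ only to obtain
\begin{equation}\label{early}
\Prob(Y_n>u)=o(H(u))\quad\mbox{for each fixed }n.
\end{equation}
Conversely, \eqref{sharp} and \eqref{time} imply \eqref{early}, because $\Prob(Y_n>u)=\Prob(T\le n)$. So, under the hypotheses as originally printed, the proof covers every model for which the conclusions are true.

\section{Proofs}\label{proofs}

The letter $c$ denotes constants which do not depend on $n$ or $u$. Two moment bounds are stated first and verified at the end of the section.

\begin{Lm}\label{fluct}
Let $p>1$, $\Exp(Z^p)<\infty$ and $\gamma=\max(1/p,1/2)$. Then for $0<\alpha\le p$,
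\[
\Exp(|V_n-\lambda m_Z\xi_n|^\alpha)\le c\big(1+(\Exp(\xi_n^\alpha))^\gamma\big).
\]
\end{Lm}

\begin{Lm}\label{outstanding}
Under $(H1)$, there is $\rho\in(0,\theta)$ such that $\Exp(L_n^\alpha;L_n\ge2)=O(\rho^n)$ as $n\to\infty$, for every $\alpha>0$.
\end{Lm}

We also note that for $\Delta_n\ge0$, $\alpha>0$ and $0<b<1$,
\begin{equation}\label{series}
\Exp(\Delta_n^\alpha)\le cb^n\mbox{ for all }n
\quad\Longrightarrow\quad
\Prob\Big(\sum_n\Delta_n>u\Big)=O(u^{-\alpha}).
\end{equation}
Indeed, the sum has a finite moment of order $\alpha$, by Minkowski's inequality if $\alpha\ge1$ and by subadditivity of $x^\alpha$ if $\alpha<1$.

\medskip
{\bf Proof of Lemma \ref{approx}.} For $0<\varepsilon<1$,
\[
\Prob(X'>(1+\varepsilon)u)-\Prob(\Delta>\varepsilon u)\le\Prob(X>u)
\le\Prob(X'>(1-\varepsilon)u)+\Prob(\Delta>\varepsilon u).
\]
Divide by $h(u)$, let $u\to\infty$, and then let $\varepsilon\to0$.
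\halmos

{\bf Proof of Lemma \ref{key}.} Let $\tProb$ be a probability under which the $A_n$ are i.i.d.\ with the law $\theta x^\kappa\Prob(A\in dx)$. Under $\tProb$, the mean of $\log A_n$ is $\theta\Exp(A^\kappa\log A)=1/\mu$. For events $E$ determined by $A_1,\ldots,A_n$, we have $\tProb(E)=\theta^n\Exp(\Pi_n^\kappa;E)$.

{\it Step 1.} We prove (i). Let $\varepsilon>0$, choose $b>0$ with $\Prob(W>b)>0$, and take $n=\lceil(1+\varepsilon)\mu\log u\rceil$. Then
\[
H(u)\ge w_n\theta^{-n}\,\Prob(W>b)\,u^{-\kappa(1+2\varepsilon)}\,
\tProb(u/b<\Pi_n\le u^{1+2\varepsilon}).
\]
Here $w_n\theta^{-n}=u^{o(1)}$, and the last probability tends to one by the law of large numbers. As $\varepsilon$ is arbitrary,
\begin{equation}\label{lower}
u^{-\kappa-\delta}=o(H(u))\quad\mbox{for every }\delta>0.
\end{equation}
For small $h\ne0$ we have $w_n\le c\theta^ne^{nh^2}$, so Markov's inequality gives
\[
w_n\Prob(\Pi_nW>u)\le cu^{-\kappa-h}e^{n\psi(h)},\qquad
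\psi(h)=\Lambda_A(\kappa+h)-\Lambda_A(\kappa)+h^2 .
\]
Note that $\psi(h)=h/\mu+o(h)$ as $h\to0$. Let $0<\varepsilon<\mu$. Sum the bound over $n<(\mu-\varepsilon)\log u$ with $h>0$, and over $n>(\mu+\varepsilon)\log u$ with $h<0$. Each geometric sum is at most a constant times $u$ to the power
\[
-\kappa-h+(\mu\mp\varepsilon)\psi(h)=-\kappa-\varepsilon|h|/\mu+o(h).
\]
This is less than $-\kappa$ for small $|h|$, and (i) follows from \eqref{lower}.

{\it Step 2.} We find the law of one factor of a large product. Let $I$ be an interval with $\Prob(A\in I)>0$. Put $p=\tProb(A_1\in I)$, and let $F_n$ be the fraction of $A_1,\ldots,A_n$ which fall in $I$. The inequality of Hoeffding (1963) states that $\tProb(|F_n-p|>\varepsilon)\le2e^{-2n\varepsilon^2}$. Since $w_n\le c\theta^ne^{n\varepsilon^2}$, Markov's inequality yields
\begin{align*}
w_n\Prob(\Pi_nW>u,\,|F_n-p|>\varepsilon)
&\le w_n\theta^{-n}u^{-\kappa}\Exp(W^\kappa)\,\tProb(|F_n-p|>\varepsilon)\\
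&\le cu^{-\kappa}e^{-n\varepsilon^2}.
\end{align*}
The sum of the left-hand side over $n\ge\frac12\mu\log u$ is $o(H(u))$ by \eqref{lower}, and the smaller $n$ are negligible by (i). This holds for each $\varepsilon>0$. As $\Pi_n$ is symmetric in its factors, we get
\[
\sum_{n\ge1}w_n\Prob(\Pi_nW>u,\,A_1\in I)=\sum_{n\ge1}w_n\Exp(F_n;\Pi_nW>u)\sim pH(u).
\]
Introduce the non-increasing function $H_1(v)=\sum_{n\ge1}w_n\Prob(\Pi_{n-1}W>v)$. Conditioning on $A_1$ and dividing by $\Prob(A\in I)$, we obtain
\begin{equation}\label{gibbs}
\Exp\big(H_1(u/A)\,\big|\,A\in I\big)\sim\theta\,\Exp(A^\kappa\,|\,A\in I)\,H(u).
\end{equation}

{\it Step 3.} We prove (ii). Put $\phi(t)=\limsup_{u\to\infty}H(tu)/H(u)$. Let $a,b>0$ belong to the support of $A$, and let $t>b/a$. Take open intervals $I\ni a$ and $J\ni b$ so short that $y\le tx$ for all $x\in I$ and $y\in J$. For such $x$ and $y$ we have $H_1(tu/y)\le H_1(u/x)$. Apply \eqref{gibbs} to $(tu,J)$ and to $(u,I)$ to get
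\[
\phi(t)\le\frac{\Exp(A^\kappa\,|\,A\in I)}{\Exp(A^\kappa\,|\,A\in J)}.
\]
Shrinking the intervals shows that $d=b/a$ has the property
\begin{equation}\label{ratio}
\phi(t)\le d^{-\kappa}\quad\mbox{for all }t>d.
\end{equation}
This property is preserved under products, since $\phi(t_1t_2)\le\phi(t_1)\phi(t_2)$ when both factors are finite. The finite products of the ratios $b/a$ form a subgroup of $(0,\infty)$, which is dense because $\log A$ is non-lattice. Letting $d\uparrow t$ in \eqref{ratio} gives $\phi(t)\le t^{-\kappa}$ for all $t>0$. The same bound at $1/t$ says that $\liminf H(tu)/H(u)\ge t^{-\kappa}$. This proves (ii).

{\it Step 4.} We prove (iii). Let $G$ be the function $H$ for the weights $w_n=\theta^n$. It is bounded and satisfies $G(v)=\Prob(W>v)+\theta\Exp(G(v/A))$. Multiply by $v^{\kappa-1}$, integrate over $(0,u)$ and use $\theta\Exp(A^\kappa)=1$. With oriented integrals, the result is
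\begin{align*}
\frac{\Exp(\min(W,u)^\kappa)}{\kappa}
&=\theta\Exp\left(A^\kappa\int_{u/A}^uv^{\kappa-1}G(v)\,dv\right)\\
&=u^\kappa G(u)\;\theta\Exp\left(A^\kappa\int_{1/A}^1t^{\kappa-1}\frac{G(tu)}{G(u)}\,dt\right).
\end{align*}
The ratio $G(tu)/G(u)$ tends to $t^{-\kappa}$ by (ii), and it is at most one for $t\ge1$. For large $u$, it is at most $2t^{-\alpha}$ on $(0,1]$, by the uniform convergence theorem for $v^\alpha G(v)$. With these bounds in place of the ratio, the variable in the last expectation has modulus at most $1/\kappa+2A^\alpha/(\alpha-\kappa)$. By dominated convergence, the factor after $u^\kappa G(u)$ tends to $\theta\Exp(A^\kappa\log A)=1/\mu$. Hence
\[
u^\kappa G(u)\to\mu\Exp(W^\kappa)/\kappa .
\]

We pass to general $f$ as in Nyrhinen (2016). Given $\delta>0$, uniform convergence provides $\varepsilon>0$ such that, for large $u$, the ratio $w_n/(\theta^nf(\mu\log u))$ is within $\delta$ of one whenever $|n/\log u-\mu|\le\varepsilon$. By (i) for both $H$ and $G$, it follows that $H(u)\sim f(\mu\log u)G(u)$.
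\halmos

{\bf Proof of Theorem \ref{growth}.} Write $\kappa=\rate_1$. Continuity of $\Lambda_1$ on $(0,\beta_1)$ gives $\Lambda_1(\kappa)=0$, that is, $\Exp(M^\kappa)=1$. By independence, $M$ and $Q$ have finite moments of all orders in $(0,\beta_1)$. So Theorem \ref{goldie} applies. Let $(M_k,Q_k)$ be the pair \eqref{MQ} of year $k$, and put
\[
Y_n'=\sum_{k=1}^nM_1\cdots M_{k-1}Q_k,\qquad R=\sup_{n\ge1}Y_n'.
\]
By \eqref{sup}, $u^\kappa\Prob(R>u)\to C$. Replacing each $V_k$ by $\lambda m_Z\xi_k$ turns $Y_n$ into $Y_n'$, so
\[
|\bar Y-R|\le\sum_{n\ge1}\Delta_n,\qquad\Delta_n=\Pi_{n-1}(1+i_n)|V_n-\lambda m_Z\xi_n| .
\]
Choose $p>\max(1,\kappa)$ with $\Exp(Z^p)<\infty$. For $\alpha>0$ we have $\Lambda_g(\alpha)>0$, because $x^\alpha>1+\alpha\log x$ for $x\ne1$. Thus for $\kappa<\alpha<\min(p,\beta_1)$, Lemma \ref{fluct} gives
\[
\Exp(\Delta_n^\alpha)\le ce^{n(\Lambda_A(\alpha)+\gamma\Lambda_g(\alpha))}.
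\]
As $\alpha\downarrow\kappa$, the coefficient of $n$ tends to $-(1-\gamma)\Lambda_g(\kappa)<0$. By \eqref{series} and Lemma \ref{approx} with $h(u)=u^{-\kappa}$, we conclude that $u^\kappa\Prob(\bar Y>u)\to C$.

If $\Prob(q>1+s)=0$, then $R\le0$ and $C=0$. Otherwise $\Prob(M>1,Q>\delta)>0$ for some $\delta>0$, since $\Prob(M>1)>0$ and $q$ is independent of $M$. If the first $n$ years are all of this kind, then $R>n\delta$. So $R$ is unbounded above.

We finish as Buraczewski and Damek (2017) do. Let $R_*=\sum_kM_1\cdots M_{k-1}|Q_k|$. Theorem \ref{goldie} and \eqref{sup} for $(M,|Q|)$ give $u^\kappa\Prob(R_*>u)\to C_*<\infty$. Fix $t>0$ with $C_*t^{-\kappa}<C_0$, and let $\tau$ be the first $n$ with $M_1\cdots M_n>u$. On $\{\tau<\infty\}$ we have $R\ge Y_\tau'+M_1\cdots M_\tau R'$, where $R'$ is a copy of $R$ independent of the pairs up to time $\tau$. Also $Y'_\tau\ge-R_*$. Hence
\begin{align*}
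\Prob(R>u)&\ge\Prob(\tau<\infty,\,Y_\tau'\ge-tu)\,\Prob(R>t+1)\\
&\ge\big(\Prob(\tau<\infty)-\Prob(R_*>tu)\big)\,\Prob(R>t+1).
\end{align*}
By \eqref{cramer}, $C\ge(C_0-C_*t^{-\kappa})\Prob(R>t+1)>0$.
\halmos

{\bf Proof of Theorem \ref{runoff}.} Write $\kappa=\rate_2$. By continuity, $\theta\Exp(A^\kappa)=1$. Take expectations in
\[
\one(E_n)\le\one(K_n=1)\le K_n\le\one(E_n)+L_n\one(L_n\ge2).
\]
Lemma \ref{outstanding} and $(H2)$ show that $\Prob(E_n)\sim\Prob(K_n=1)\sim\lambda\Exp(\xi_n)$. So Lemma \ref{key} applies both to $w_n=\Prob(K_{n+1}=1)$ and to $w_n=\Prob(E_{n+1})$. By part (ii), the function $H$ of \eqref{sharp} is regularly varying with index $-\kappa$. By disjointness of the $E_n$ and part (i),
\[
\Prob(Y^*>u)=\sum_{n\ge1}\Prob(E_n)\Prob(\Pi_{n-1}W>u)\sim H(u).
\]

Next, $\bar Y=Y^*+\Delta$, where $\Delta$ is the sum of the terms
\[
\Delta_n=\Pi_{n-1}(1+i_n)V_n\one(L_n\ge2).
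\]
As $\rho<\theta$, we can choose $\alpha\in(\kappa,\beta_2)$ with $\rho\Exp(A^\alpha)<1$. Given all the claim numbers, $V_n^\alpha$ has mean at most $K_n^\alpha\Exp(Z^\alpha)$ by Minkowski's inequality. By Lemma \ref{outstanding}, there is $n_0$ such that for $n>n_0$,
\[
\Exp(\Delta_n^\alpha)\le(\Exp(A^\alpha))^{n-1}\Exp(W^\alpha)\,\Exp(L_n^\alpha;L_n\ge2)
\le c\,(\rho\Exp(A^\alpha))^n .
\]
By $(H3)$ and Lemma \ref{fluct}, each $V_n$, and hence each $Y_n$, has a finite moment of an order greater than $\kappa$. This gives \eqref{early}. Together with \eqref{series}, it yields
\[
\Prob(\Delta>u)\le\Prob(Y_{n_0}>u/2)+O(u^{-\alpha})=o(H(u)).
\]
Lemma \ref{approx} now gives \eqref{sharp}, and with it the regular variation and \eqref{crude}. Estimate \eqref{explicit} is Lemma \ref{key}(iii) for $w_n=\Prob(K_{n+1}=1)\sim\lambda\theta f(n)\theta^n$.

Finally, suppose that $T<\infty$ and $\Delta\le u/2$. Then $Y^*>u/2$, so some $E_n$ occurs. For this $n$ we have $Y_{n-1}=\Delta<u<\bar Y=Y_n$, and thus $T=n$. Consequently,
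\begin{multline*}
\Prob(T<\infty,\,|T/\log u-\mu_2|>\varepsilon)\\
\le\Prob(\Delta>u/2)+\sum_{n:\,|n/\log u-\mu_2|>\varepsilon}\Prob(E_n)\Prob(\Pi_{n-1}W>u/2).
\end{multline*}
For large $u$, the indices in the sum satisfy $|(n-1)/\log(u/2)-\mu_2|>\varepsilon/2$. By Lemma \ref{key}(i), the right-hand side is $o(H(u/2))=o(H(u))$. This proves \eqref{time}.
\halmos

{\bf Proof of Lemma \ref{fluct}.} Let $S$ be the centred compound Poisson process with intensity $\lambda$ and jumps distributed as $Z$. Given $\xi_n=t$, the variable $V_n-\lambda m_Z\xi_n$ has the law of $S(t)$. The unit increments of $S$ are i.i.d.\ and centred, and they lie in $L^p$ because $\Exp((Z_1+\cdots+Z_k)^p)\le k^p\Exp(Z^p)$. By the Marcinkiewicz--Zygmund inequality (Gut (2005), Section 3.8), a sum of $k$ such variables has $L^p$-norm at most $ck^\gamma$, with $c$ independent of $k$. Since $S$ is a martingale,
\[
\Exp(|S(t)|^\alpha)\le\|S(t)\|_p^\alpha\le\|S(\lceil t\rceil)\|_p^\alpha\le c(1+t^{\gamma\alpha}),\qquad t>0 .
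\]
Integrate over the law of $\xi_n$ and apply Jensen's inequality.
\halmos

{\bf Proof of Lemma \ref{outstanding}.} Choose $\rho$ with $e^{\Lambda_\xi(2)}<\rho<\theta$. It is enough to treat integers $\alpha=k\ge2$. Since $\Lambda_\xi$ decreases, $\Exp(\xi_j^k)\le\rho^j$ for large $j$. Given the mixing variables, $L_n$ is Poisson distributed with mean $\lambda\sum_{j\ge n}\xi_j$. Write $(x)_k=x(x-1)\cdots(x-k+1)$. By Minkowski's inequality, for large $n$,
\[
\Exp((L_n)_k)=\lambda^k\Exp\Big(\Big(\sum_{j\ge n}\xi_j\Big)^k\Big)
\le\lambda^k\Big(\sum_{j\ge n}\rho^{j/k}\Big)^k=O(\rho^n).
\]
The claim follows, because $x^k/((x)_2+(x)_k)$ is bounded on the integers $x\ge2$.
\halmos

{\small
\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item Bingham, N.~H., C.~M. Goldie, and J.~L. Teugels (1987). {\em Regular Variation}. Cambridge University Press.

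\item Borovkov, A.~A. and K.~A. Borovkov (2014). Blackwell-type theorems for weighted renewal functions. {\em Siberian Math. J.} {\bf 55}, 589--605. arXiv:1201.0836.

\item Buraczewski, D. and E.~Damek (2017). A simple proof of heavy tail estimates for affine type Lipschitz recursions. {\em Stoch. Proc. Appl.} {\bf 127}, 657--668. arXiv:1604.06943.

\item Chung, K.~L. and P.~Erd\H{o}s (1951). Probability limit theorems assuming only the first moment I. {\em Mem. Amer. Math. Soc.} {\bf 6}.

\item Dembo, A. and O.~Zeitouni (1998). {\em Large Deviations Techniques and Applications} (2nd ed.). Springer.

\item Embrechts, P., M.~Maejima, and J.~Teugels (1985). Asymptotic behaviour of compound distributions. {\em Astin Bulletin} {\bf 15}, 45--48.

\item Feller, W. (1971). {\em An Introduction to Probability Theory and Its Applications}, Vol.~II (2nd ed.). Wiley.

\item Glynn, P.~W. and W.~Whitt (1994). Logarithmic asymptotics for steady-state tail probabilities in a single-server queue. {\em J. Appl. Probab.} {\bf 31A}, 131--156.

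\item Goldie, C.~M. (1991). Implicit renewal theory and tails of solutions of random equations. {\em Ann. Appl. Probab.} {\bf 1}, 126--166.

\item Gut, A. (2005). {\em Probability: A Graduate Course}. Springer.

\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\em J. Amer. Statist. Assoc.} {\bf 58}, 13--30.

\item Neveu, J. (1963). Sur le th\'eor\`eme ergodique de Chung--Erd\H{o}s. {\em C. R. Acad. Sci. Paris} {\bf 257}, 2953--2955.

\item Nyrhinen, H. (1995). On the typical level crossing time and path. {\em Stoch. Proc. Appl.} {\bf 58}, 121--137.

\item Nyrhinen, H. (2001). Finite and infinite time ruin probabilities in a stochastic economic environment. {\em Stoch. Proc. Appl.} {\bf 92}, 265--285.

\item Nyrhinen, H. (2016). On real growth and run-off companies in insurance ruin theory. {\em Adv. Appl. Probab.} {\bf 48}, 903--925. Statements and numbering are quoted from arXiv:1511.01763.

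\item Petrov, V.~V. (1965). On the probabilities of large deviations for sums of independent random variables. {\em Theory Probab. Appl.} {\bf 10}, 287--298.

\end{list}
}

\end{document}
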